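# Vacua for Yang–Mills theory on torus bundles

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 From the 3-torus to torus bundles

Throughout, $G$ is a compact, simple, simply connected group of rank $r$. The classical vacua of Yang–Mills theory on a 3-manifold are its flat $G$-connections. On the 3-torus these are commuting triples, and their moduli space is usually disconnected. Witten found the extra component for the orthogonal groups [2], and Keurentjes constructed the extra components for the exceptional groups [3]. Kac and Smilga [4] and Borel, Friedman and Morgan [5] gave complete classifications.

The answer involves the coroot integers $h_0,\dots,h_r$, whose sum is the dual Coxeter number $h$. Let $n_k$ be the number of $h_a$ divisible by $k$, and let $\varphi$ be Euler's function. For each $k$ with $n_k>0$ there are $\varphi(k)$ components $X$, on which the unbroken group has rank $r_X=n_k-1$. The Chern–Simons invariant distinguishes the components, and

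$$\sum_X (r_X+1)=\sum_k\varphi(k)\,n_k=h. \tag{1.1.1}$$

This sum rule makes the small and large volume computations of the Witten index [1] agree.

The 3-torus is the $T^2$-bundle over the circle with trivial monodromy. Here we extend the classification to the bundle $M_\gamma$ with arbitrary monodromy $\gamma\in GL(2,\mathbb Z)$, and the sum rule to every orientable $M_\gamma$. These bundles include seven of the ten closed flat 3-manifolds, and infinitely many Nil and Sol manifolds.

Flat connections on $M_\gamma$ have been studied mainly in connection with quantum invariants. Jeffrey found a formula for their Chern–Simons invariants [6]. For powers of a Dehn twist, Andersen and Jørgensen described the $SU(2)$ moduli space and the $SU(N)$ Chern–Simons values [7]. I know of no earlier determination of the components for general $G$ and $\gamma$.

### 1.2 Results

Let $\mathcal M(\gamma)$ be the moduli space of flat connections on $M_\gamma$, and $\mathcal P$ the moduli space on the fibre $T^2$. For a connected component $X$ of $\mathcal M(\gamma)$, let $\bar X\subset\mathcal P$ be its restriction to the fibre. Write

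$$[m]_q=q^{m-1}+q^{m-3}+\dots+q^{1-m},\qquad [0]_q=0 .$$

**Theorem 1.** *Let $\gamma\in SL(2,\mathbb Z)$, and let $q\ge 1$ be the largest modulus of an eigenvalue of $\gamma$. Then the Euler characteristics satisfy*

$$\sum_X\chi(\bar X)=\sum_k\varphi(k)\,[n_k]_q . \tag{1.2.1}$$

*In particular the sum equals $h$ whenever $|\mathrm{tr}\,\gamma|\le2$.*

For $\gamma=1$ we will see that $\chi(\bar X)=r_X+1$, so (1.2.1) contains (1.1.1). Theorem 1 is a consequence of the following classification. Lie-theoretic notation is collected in appendix A.

**Theorem 2.**

*(a) Let $\gamma\in SL(2,\mathbb Z)$ have finite order $n$, and let $(d_a,h_a)$ be the pairs in table 3-1. For a suitable orientation of $M_\gamma$, the Chern–Simons values are the $\lambda\in\mathbb R/\mathbb Z$ that satisfy*

$$h_a\lambda\equiv d_a/n \pmod 1 \tag{1.2.2}$$

*for at least one $a$. Each value is taken on exactly one component $X$. The space $\bar X$ is a weighted projective space, whose weights are the $h_a$ for which (1.2.2) holds.*

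*(b) Let $\gamma=\epsilon\begin{pmatrix}1&p\\0&1\end{pmatrix}$ with $p\ne0$ and $\epsilon=\pm1$. Put $\sigma=1$ if $\epsilon=1$, and $\sigma=-w_0$ if $\epsilon=-1$. Call a point $\xi$ in an open face $F$ of the simplex $\mathcal A^\sigma$ admissible if $p\xi-\nu$ is orthogonal to $F$ for some $\nu\in\Lambda$. There are finitely many admissible points. Each gives*

$$\gcd\{h_{\bar a}:\bar a \text{ a vertex of } F\}$$

*components, on which the first holonomy is conjugate to $\exp\xi$. There are no other components.*

*(c) Let $\det\gamma=1$ and $|\mathrm{tr}\,\gamma|>2$. Then every $\bar X$ is a point, and the number of components is $\sum_k\varphi(k)[n_k]_q$.*

*(d) Let $\det\gamma=-1$. If $\mathrm{tr}\,\gamma=0$, then $\mathcal M(\gamma)$ is connected. Otherwise it has*

$$|\mathrm{tr}\,\mathrm{Sym}^{n_1-1}\gamma|+|\mathrm{tr}\,\mathrm{Sym}^{n_2-1}\gamma|$$

*components, the second term being absent if $n_2=0$.*

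Up to conjugation, these cases exhaust $GL(2,\mathbb Z)$.

### 1.3 Outline

Section 2 reduces the problem to a fixed point problem on a weighted projective space. Sections 3, 4 and 5 solve it for elliptic, parabolic and hyperbolic monodromy. The non-orientable bundles are treated along the way. Section 6 gives numbers for the individual groups.

## 2 Holonomies and the Chern–Simons invariant

In this section we show that a flat connection is determined, up to deformation, by its restriction to the fibre and its Chern–Simons invariant.

### 2.1 Holonomies

A flat connection on $M_\gamma$ consists of a commuting pair $\rho=(x,y):\mathbb Z^2\to G$ and a third holonomy $z$, with

$$z\rho z^{-1}=\rho\circ\gamma. \tag{2.1.1}$$

By a theorem of Borel (see [5], §1.2), $\rho$ can be conjugated into the maximal torus $T$, and

$$\mathcal P=V/\Gamma,\qquad V=\mathfrak t\oplus\mathfrak t,\qquad \Gamma=\Lambda^2\rtimes W .$$

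Here $\rho=\exp\xi$ with $\xi=(\xi_1,\xi_2)\in V$, and $g=(\nu,w)\in\Gamma$ acts by $\xi\mapsto w\xi+\nu$. The monodromy acts linearly on $V$ and commutes with $W$. Restriction maps $\mathcal M(\gamma)$ onto the fixed set $\mathcal P^\gamma$.

Call $g$ an *affine reflection* if $w=s_\alpha$ and $\nu=(m\alpha^\vee,m'\alpha^\vee)$ for a root $\alpha$ and integers $m,m'$. It fixes $\xi$ exactly when $\alpha(\xi)=(m,m')$. The affine reflections generate $\Gamma$.

Let $\Gamma_\xi$ be the stabiliser of $\xi$, and $\Gamma^0_\xi$ the subgroup generated by the affine reflections in it. The centraliser $Z(\rho)$ has maximal torus $T$, and $\Gamma^0_\xi$ is the Weyl group of its identity component. Hence $\pi_0Z(\rho)=\Gamma_\xi/\Gamma_\xi^0$.

For given $\rho$, the solutions $z$ of (2.1.1), if there are any, form a coset of $Z(\rho)$. They normalise $Z(\rho)$, so every connected component of the coset meets the normaliser of $T$. These components therefore correspond to the classes $g\Gamma_\xi^0$ with

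$$g\xi=\gamma\xi. \tag{2.1.2}$$

### 2.2 The Chern–Simons line bundle

Write $e(t)=e^{2\pi i t}$. We use the standard Chern–Simons line bundle over the space of connections on $T^2$ [8]. It has the following properties.

- It has a unitary connection whose curvature is the Atiyah–Bott form.
- Gauge transformations and orientation preserving diffeomorphisms act on it and preserve this connection.
- A bundle automorphism that fixes a flat connection acts on the fibre by $e(CS)$, where $CS$ is the invariant of the resulting flat connection on the mapping torus.

Recall also that $CS$ is constant on components of the moduli space.

Restrict the line bundle to the constant connections $V$, where the Atiyah–Bott form is

$$\omega(\xi,\xi')=\langle\xi_1,\xi_2'\rangle-\langle\xi_2,\xi_1'\rangle .$$

Trivialise it by parallel transport along rays, so that $L=V\times\mathbb C$ with connection form $du/u+\pi i\,\omega(\xi,d\xi)$. The identity component of a centraliser acts trivially on the fibre, since $CS$ is locally constant on $\mathcal M(1)$. In particular $T$ acts trivially, so $\Gamma$ acts on $L$. We claim that the action is

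$$g(\xi,u)=\big(g\xi,\ e(-\Phi_g(\xi))\,u\big),\qquad \Phi_g(\xi)=\tfrac12\omega(\nu,w\xi)+\tfrac12\langle\nu_1,\nu_2\rangle . \tag{2.2.1}$$

Substitution shows that (2.2.1) is an action and preserves the connection form. It can therefore differ from the true action only by a character of $\Gamma$. In both actions an affine reflection is trivial on the fibres over its fixed points; for (2.2.1) this uses that $\Lambda$ is even. Since affine reflections generate $\Gamma$, the character is trivial.

An element $\gamma\in SL(2,\mathbb Z)$ acts trivially on the fibre over $0$ and preserves the connection. Hence $\gamma(\xi,u)=(\gamma\xi,u)$. For a solution of (2.1.2), and $v\in L$ over $\xi$, we obtain

$$\gamma v=e(CS)\,g v,\qquad CS=\Phi_g(\xi)\bmod 1. \tag{2.2.3}$$

The overall sign is a choice of orientation. This is Jeffrey's formula [6].

### 2.3 Theta functions

Fix $\tau$ in the upper half plane, and use the complex coordinates

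$$\mu=\xi_1+\tau\xi_2,\qquad \tilde u=u\,e\big(\tfrac12\langle\xi_2,\mu\rangle\big)$$

on $L$. Then $\nu\in\Lambda^2$ multiplies $\tilde u$ by $e\big(\langle\nu_2,\mu\rangle+\frac12\tau\langle\nu_2,\nu_2\rangle\big)$. So a holomorphic function $\tilde u^m\theta(\mu)$ is $\Gamma$-invariant exactly when $\theta$ is a $W$-invariant theta function of level $m$. Let $R_m$ be the space of these functions.

The theorem of Looijenga and Bernstein–Schwarzman [9] states that $R=\bigoplus_m R_m$ is a polynomial ring on generators $\theta_0,\dots,\theta_r$ of levels $h_0,\dots,h_r$. Let $L^\times$ be the complement of the zero section. Since the theta line bundle is ample, the generators give an isomorphism

$$L^\times/\Gamma\;\cong\;\mathbb C^{r+1}\setminus\{0\}. \tag{2.3.1}$$

Scaling $u$ acts on the right with weights $h_a$. Thus $\mathcal P$ is the weighted projective space with these weights.

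The next lemma is known in substance; see [10], and [11] for $E_8$. We include a short proof.

**Lemma.** *Let $P\in\mathcal P$ be the class of $\rho=\exp\xi$, and put $c(P)=\gcd\{h_a:\theta_a(P)\neq0\}$. Then $g\mapsto\Phi_g(\xi)$ identifies $\pi_0Z(\rho)$ with the subgroup of order $c(P)$ in $\mathbb R/\mathbb Z$.*

*Proof.* On $\Gamma_\xi$ this map is a homomorphism. Its image is the isotropy group of a point $v\in L^\times/\Gamma$ over $P$ under scaling, which has order $c(P)$.

Its kernel is the stabiliser in $\Gamma$ of a point of $L^\times$ over $\xi$. The quotient (2.3.1) is smooth, so by the Chevalley–Shephard–Todd theorem this stabiliser is generated by complex reflections. Such an element has $w=s_\alpha$, and therefore $\nu=\alpha(\xi)\alpha^\vee$. Coroots are primitive in $\Lambda$, so $\alpha(\xi)\in\mathbb Z^2$ and the element is an affine reflection. Conversely, the affine reflections fixing $\xi$ lie in the kernel. The kernel is thus $\Gamma^0_\xi$. ∎

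### 2.4 The fixed point problem

**Proposition.** *Let $\gamma\in SL(2,\mathbb Z)$. The components of $\mathcal M(\gamma)$ with $CS=\lambda$ correspond bijectively, under restriction, to the components of*

$$\mathcal P_\lambda=\{[v]\in\mathcal P:\ \gamma v=e(\lambda)v\ \text{ in } L^\times/\Gamma\}.$$

*Over each $P\in\mathcal P^\gamma$ exactly $c(P)$ values of $\lambda$ occur.*

*Proof.* By (2.2.3), restriction maps the set $CS=\lambda$ onto $\mathcal P_\lambda$. Two solutions $g,g'$ of (2.1.2) have invariants differing by $\Phi_{g^{-1}g'}(\xi)$. By the lemma, $c(P)$ values occur, and the invariants agree exactly when $g\Gamma^0_\xi=g'\Gamma^0_\xi$. By section 2.1 the fibres of the restriction map on the set $CS=\lambda$ are therefore connected. A continuous surjection of compact Hausdorff spaces with connected fibres induces a bijection on components. ∎

## 3 Monodromy of finite order

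Let $\gamma\in SL(2,\mathbb Z)$ have order $n\in\{1,2,3,4,6\}$. After conjugation, $\gamma$ preserves the complex structure for $\tau=i$ or $\tau=e(1/3)$. It then multiplies $\mu$ by a primitive $n$-th root of unity $\zeta$. Replacing $\gamma$ by $\gamma^{-1}$ only reverses the orientation of $M_\gamma$, so we may take $\zeta=e(1/n)$.

The generators of $R$ can be chosen such that

$$\theta_a\circ\gamma=\zeta^{d_a}\theta_a, \tag{3.1}$$

with $d_a$ as in table 3-1. Appendix B derives this from the structure of Weyl invariant Jacobi forms.

| $G$ | $(d_a,h_a)$ |
|---|---|
| $SU(N)$ | $(0,1)$; $(j,1)$ for $2\le j\le N$ |
| $Sp(N)$ | $(2j,1)$ for $0\le j\le N$ |
| $Spin(2N+1)$ | $(0,1),(2,1),(4,1)$; $(2j,2)$ for $3\le j\le N$ |
| $Spin(2N)$ | $(0,1),(2,1),(4,1),(N,1)$; $(2j,2)$ for $3\le j\le N-1$ |
| $G_2$ | $(0,1),(2,1),(6,2)$ |
| $F_4$ | $(0,1),(2,1),(6,2),(8,2),(12,3)$ |
| $E_6$ | $(0,1),(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)$ |
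| $E_7$ | $(0,1),(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)$ |
| $E_8$ | $(-4,1),(6,2),(8,2),(12,3),(14,3),(18,4),(20,4),(24,5),(30,6)$ |

Table 3-1. Exponents and levels of the generators. Only $d_a$ modulo 12 matters.

In the coordinates (2.3.1), the equation $\gamma v=e(\lambda)v$ reads

$$\big(\zeta^{d_a}-e(h_a\lambda)\big)\,\theta_a(v)=0\qquad\text{for all } a.$$

So $\mathcal P_\lambda$ is the weighted projective subspace with coordinates those $\theta_a$ for which (1.2.2) holds. It is connected if it is non-empty, and the proposition gives Theorem 2(a).

The Euler characteristic of a weighted projective space is its number of coordinates. For fixed $a$, equation (1.2.2) has $h_a$ solutions. Hence

$$\sum_X\chi(\bar X)=\sum_a h_a=h. \tag{3.2}$$

For $\gamma=1$, a value $\lambda$ of order $k$ selects the $n_k$ coordinates with $k\mid h_a$. In that case $\chi(\bar X)=n_k=r_X+1$, and (3.2) is (1.1.1).

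## 4 Parabolic monodromy and reflections

We now treat the relations

$$zxz^{-1}=x^\epsilon,\qquad zyz^{-1}=(y^\delta x^p)^\epsilon . \tag{4.0.1}$$

The case $\delta=1$, $p\ne0$ is that of Theorem 2(b). The case $\delta=-1$, $\epsilon=1$, $p\in\{0,1\}$ covers the two conjugacy classes with $\det\gamma=-1$ and $\mathrm{tr}\,\gamma=0$. As in [3], we fix $x$ and solve for the other holonomies in its centraliser. In this section $\xi$ denotes a single element of $\mathfrak t$.

### 4.1 Fixed first holonomy

Conjugate $x$ to $\exp\xi$ with $\xi\in\mathcal A$. The first relation is solvable exactly when $\sigma\xi=\xi$. Let $K=Z(x)$, which is connected. Let $\dot w=1$ if $\epsilon=1$, and let $\dot w$ represent $w_0$ if $\epsilon=-1$. Then $z=z'\dot w$ with $z'\in K$, and the second relation becomes

$$z'\,\iota(y)\,z'^{-1}=y^\delta x^p,\qquad \iota(y)=\dot w\,y^\epsilon\,\dot w^{-1}. \tag{4.1.1}$$

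The map $\iota$ is an automorphism or anti-automorphism of $K$, and acts on $\mathfrak t$ as $\sigma$.

The universal cover is $\tilde K=\tilde K_{ss}\times\mathfrak z$, where $\mathfrak z$ is the centre of the Lie algebra of $K$. The fundamental group is $\Pi=\Lambda/\Lambda_K$, where $\Lambda_K$ is the coroot lattice of $K$. Lifting (4.1.1) to $\tilde K$ gives

$$\tilde z\,\iota(\tilde y)\,\tilde z^{-1}=\tilde y^\delta\exp(p\xi-\nu),\qquad \nu\in\Pi . \tag{4.1.2}$$

A change of lifts changes $\nu$ by an arbitrary element of $(\sigma-\delta)\Pi$. The obstruction class $[\nu]\in\Pi/(\sigma-\delta)\Pi$ is therefore well defined and locally constant.

We claim that the solutions with a given class $[\nu]$ form a connected set. The conjugacy classes of $\tilde K$ form the convex set $B=\mathcal A_K\times\mathfrak z$, where $\mathcal A_K$ is an alcove of $\tilde K_{ss}$. The maps $\eta\mapsto\sigma\eta$ and $\eta\mapsto\delta\eta+p\xi-\nu$ of $\mathfrak t$ normalise the affine Weyl group of $\tilde K$. They therefore induce affine isometries of $B$ that respect the product. Equation (4.1.2) can be solved for $\tilde z$ exactly when the class of $\tilde y$ lies in the convex set $C_\nu\subset B$ where these two isometries agree.

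The $\mathfrak z$-component of $\tilde z$ is unconstrained, so take $\tilde z\in\tilde K_{ss}$. The solutions then map properly onto $C_\nu$. In a fibre of this map, $\tilde y$ runs over a conjugacy class and $\tilde z$ over a coset of a centraliser in $\tilde K_{ss}$. Both are connected, which proves the claim.

An affine isometry of the compact convex set $\mathcal A_K$ has a fixed point. So $C_\nu$ is non-empty exactly when

$$\text{the } \mathfrak z\text{-component of } p\xi-\nu \text{ lies in } (\sigma-\delta)\mathfrak z. \tag{4.1.3}$$

### 4.2 Nil manifolds

Let $\delta=1$ and $p\neq0$. Let $F$ be the open face of $\mathcal A^\sigma$ containing $\xi$. Its direction space is $\mathfrak z^\sigma$, so (4.1.3) says that $p\xi-\nu$ is orthogonal to $F$.

Orthogonal projection to $\mathfrak z^\sigma$ is injective on $F$ and sends $\Lambda$ to a lattice. Hence only finitely many $\xi$ are admissible, and the class of $x$ is constant on each component.

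For admissible $\xi$, the allowed classes $[\nu]$ form a coset of the kernel of $\Pi/(\sigma-1)\Pi\to\mathfrak z^\sigma$. This kernel is the torsion subgroup. Let $J$ be the set of nodes whose walls do not contain $\xi$. The set of orbits $J/\sigma$ is the vertex set of $F$, and

$$\Pi=\mathbb Z^J/\mathbb Z\,(h_a)_{a\in J},\qquad \Pi/(\sigma-1)\Pi=\mathbb Z^{J/\sigma}/\mathbb Z\,(h_{\bar a})_{\bar a\in J/\sigma}. \tag{4.2.1}$$

The torsion subgroup of the second group has order $\gcd(h_{\bar a})$. This proves Theorem 2(b).

Next we compute $\chi(\bar X)$. The points of $\mathcal P$ with first holonomy $x$ form $B/\Pi$, and $\bar X$ is the image of $C_\nu$. The subgroup $\Pi^\sigma$ preserves $C_\nu$.

Suppose conversely that $\kappa\in\Pi$ carries some point of $C_\nu$ into $C_\nu$. Then $(\sigma-1)\kappa$ fixes a point of $B$, so it is torsion. If $\tilde\kappa\in\mathbb Z^J$ represents $\kappa$, then $(\sigma-1)\tilde\kappa$ is a rational multiple of the $\sigma$-invariant vector $(h_a)$. It is also anti-invariant, so it vanishes. Thus $\kappa\in\Pi^\sigma$, and $\bar X=C_\nu/\Pi^\sigma$.

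The abelian group $\Pi^\sigma$ has rank $\dim F$ and acts properly on the convex set $C_\nu$. So $\bar X$ has the rational cohomology of a torus of dimension $\dim F$. Its Euler characteristic is $1$ if $F$ is a vertex, and $0$ otherwise. Every vertex $\bar a$ is admissible and carries $h_{\bar a}$ components. Therefore

$$\sum_X\chi(\bar X)=\sum_{\bar a}h_{\bar a}=h. \tag{4.2.2}$$

### 4.3 The non-orientable flat bundles

Let $\delta=-1$ and $\epsilon=1$. Every class $[\nu]\in\Pi/2\Pi$ contains the solution

$$x=\exp\xi,\qquad y=\exp\tfrac12(p\xi-\nu),\qquad z=1,$$

where $\nu$ is now a representative in $\Lambda$. By section 4.1, any flat connection can be deformed to one of these. Scaling $\xi$ to zero at fixed $\nu$ then deforms it to a connection with $x=1$. There $K=G$ and $\Pi=0$, so those connections form a connected set. This proves the first part of Theorem 2(d).

## 5 Hyperbolic monodromy

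Let $\gamma$ have real eigenvalues $q_\pm$ with $|q_+|=q>1>|q_-|$. This covers Theorem 2(c) and the rest of 2(d).

### 5.1 Components over a fixed point

For every $w\in W$ the map $w\gamma-1$ is invertible on $V$. So $\mathcal P^\gamma$ is finite, and each $\bar X$ is a point.

If $\det\gamma=1$, the proposition gives $c(P)$ components over each $P\in\mathcal P^\gamma$.

If $\det\gamma=-1$, the components over $P$ are the orbits of $Z(\rho)$ on the $c(P)$ components of the coset of solutions $z$. An element $s\in Z(\rho)$ acts by

$$z\mapsto z\,(z^{-1}sz)\,s^{-1}.$$

The triple $(\rho,z^{-1}sz)$ is conjugate to $(\rho\circ\gamma,s)$. The latter is the pull-back of $(\rho,s)$ by an orientation reversing map of $T^3$, so it has the opposite Chern–Simons invariant. By the lemma, $z$ therefore acts on $\pi_0Z(\rho)=\mathbb Z/c(P)$ by inversion, and $s$ shifts the component of $z$ by $-2s$. The number of orbits is $\gcd(2,c(P))$.

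Let $\mathcal P^{(k)}$ be the locus where $k\mid c(P)$. It is $\gamma$-invariant, because $\rho$ and $\rho\circ\gamma$ have the same centraliser. Let $f_k$ be the number of fixed points in it. Since $c=\sum_{k\mid c}\varphi(k)$, the number of components is

$$\sum_k\varphi(k)f_k\quad(\det\gamma=1),\qquad f_1+f_2\quad(\det\gamma=-1). \tag{5.1.1}$$

### 5.2 The strata as quotients of tori

Fix $k$ with $n_k>0$, and put $m=n_k-1$. By the lemma, $\mathcal P^{(k)}$ is the weighted projective subspace of dimension $m$ with coordinates those $\theta_a$ for which $k\mid h_a$. It is irreducible and normal.

Also by the lemma, $\xi$ lies over $\mathcal P^{(k)}$ exactly when it is fixed by some $g$ for which $\Phi_g(\xi)$ has order $k$. The function $\Phi_g$ is constant on the fixed space of $g=(\nu,w)$, and that space is a translate of $\mathfrak t^w\oplus\mathfrak t^w$. So the preimage of $\mathcal P^{(k)}$ in $T\times T$ is a finite union of translates of complex subtori.

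By irreducibility, one of them, say $A$, maps onto $\mathcal P^{(k)}$. The preimage is then $\bigcup_w wA$. The tangent space of $A$ has the form $\mathfrak s\oplus\mathfrak s$, with $\mathfrak s\subset\mathfrak t$ of dimension $m$.

Let $W_A$ be the stabiliser of $A$ in $W$. A generic point of $A$ lies on no other $wA$, so $A/W_A\to\mathcal P^{(k)}$ is finite and birational. By normality it is an isomorphism. Taking real cohomology gives

$$\sum_{i,j}\dim\big(\wedge^i\mathfrak s\otimes\wedge^j\mathfrak s\big)^{W_A}=m+1. \tag{5.2.1}$$

Each of the $m+1$ terms with $i=j$ contains the invariant defined by the inner product. Hence these span all the invariants.

Finally, $\gamma A$ is a translate of a subtorus, has the dimension of $A$, and lies in $\bigcup_w wA$. It therefore equals $w_1^{-1}A$ for some $w_1\in W$. This $w_1$ preserves $\mathfrak s$ and normalises $W_A$. On $A/W_A$, the map $\gamma$ is induced by the affine map $w_1\gamma$ of $A$.

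### 5.3 The number of fixed points

An affine map of a torus with linear part $D$ has $|\det(1-D)|$ fixed points, provided this number is non-zero. By Burnside's formula,

$$f_k=\frac1{|W_A|}\sum_{w\in w_1W_A}\big|\det(1-q_+w)\,\det(1-q_-w)\big|,$$

with determinants taken on $\mathfrak s$. Since $w$ is orthogonal, we have

$$|\det(1-q_+w)|=q^m\,|\det(1-q_+^{-1}w)|,\qquad \det(1-tw)>0\ \text{ for } -1<t<1 .$$

The absolute values can therefore be dropped. Expanding in exterior powers gives

$$f_k=q^m\sum_{i,j}(-q_+^{-1})^i(-q_-)^j\ \mathrm{tr}\Big(w_1\,\Big|\,(\wedge^i\mathfrak s\otimes\wedge^j\mathfrak s)^{W_A}\Big).$$

By (5.2.1), only the terms with $i=j$ survive. Each has trace $1$, because $w_1$ preserves the inner product. Thus

$$f_k=q^m\sum_{i=0}^m(q_-/q_+)^i=\big|\mathrm{tr}\,\mathrm{Sym}^{m}\gamma\big|. \tag{5.3.1}$$

For $\det\gamma=1$ this is $[n_k]_q$. Inserting (5.3.1) in (5.1.1) completes the proof of Theorem 2.

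Theorem 1 follows from (3.2), (4.2.2) and Theorem 2(c). ∎

## 6 Counting vacua

Table 6-1 lists the number of components for the exceptional groups. The finite order columns count the distinct solutions of (1.2.2). In the last column, $[m]_q$ is the Fibonacci number $F_{2m}$.

| $G$ | $n_1,n_2,\dots$ | order 1 | order 2 | order 3 | order 4 | order 6 | trace $\pm3$ |
|---|---|---|---|---|---|---|---|
| $G_2$ | 3, 1 | 2 | 2 | 3 | 4 | 3 | 9 |
| $F_4$ | 5, 2, 1 | 4 | 4 | 5 | 6 | 5 | 60 |
| $E_6$ | 7, 3, 1 | 4 | 6 | 5 | 8 | 8 | 387 |
| $E_7$ | 8, 4, 2, 1 | 6 | 6 | 11 | 12 | 11 | 1016 |
| $E_8$ | 9, 5, 3, 2, 1, 1 | 12 | 12 | 17 | 20 | 17 | 2667 |

Table 6-1. Number of components of $\mathcal M(\gamma)$ for $\gamma\in SL(2,\mathbb Z)$. The column for order 1 is the result of [3, 4, 5].

As an example, take $E_8$ with $\gamma$ of order 3. The values $\lambda=0,\frac23,\frac12,\frac13,\frac16,\frac56$ have $\chi(\bar X)=5,4,3,3,2,2$. The eleven values

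$$\tfrac14,\ \tfrac34,\ \tfrac15,\ \tfrac25,\ \tfrac35,\ \tfrac45,\ \tfrac29,\ \tfrac59,\ \tfrac89,\ \tfrac5{12},\ \tfrac{11}{12}$$

have $\chi(\bar X)=1$. The total is $30=h$.

Unlike on the 3-torus, the unitary groups also have extra components. For $\gamma$ of order $n$, the group $SU(N)$ has one component for each residue modulo $n$ among $0,2,3,\dots,N$. For hyperbolic $\gamma\in SL(2,\mathbb Z)$ it has $[N]_q$ components.

The last statement can be checked by hand for $SU(3)$ and trace 3. A point of $\mathcal P^\gamma$ is a $\gamma$-stable triple of characters of $\mathbb Z^2$ with trivial product. The maps $\gamma$, $\gamma^2$ and $\gamma^3$ fix $1$, $5$ and $16$ characters. There are thus one fixed character, two 2-cycles and five 3-cycles. The product over a cycle is fixed, hence trivial. This gives $1+2+5=8=[3]_q$ points.

## 7 Conclusions

We have determined the components of the moduli space of flat connections on every torus bundle over the circle, for every compact, simple, simply connected group. The sum rule for the dual Coxeter number holds on all orientable flat and Nil torus bundles. On the flat ones the Chern–Simons invariant still separates the components. On orientable Sol bundles each term $r_X+1$ of the 3-torus sum rule is replaced by $[r_X+1]_q$, and the resulting sum counts the components.

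Equation (1.2.1) is a theorem about the classical moduli space. For $\gamma\ne1$ we do not claim that it computes a supersymmetric index. We have not treated non-zero 't Hooft flux, or the three closed flat manifolds that are not torus bundles.

## A Lie algebras: conventions

The maximal torus is $T=\mathfrak t/\Lambda$, where $\Lambda$ is the coroot lattice, and $\exp$ denotes the quotient map. The inner product gives short coroots squared length 2, so $\Lambda$ is even. The Weyl group is $W$, with longest element $w_0$.

The extended simple coroots generate $\Lambda$, subject to the single relation $\sum_a h_a\alpha_a^\vee=0$. The fundamental alcove $\mathcal A$ parametrises the conjugacy classes of $G$, and its walls correspond to the nodes $a$. For $\xi\in\mathcal A$, the centraliser of $\exp\xi$ is connected. Its simple coroots are the $\alpha_a^\vee$ whose walls contain $\xi$ ([4], Theorem 1).

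The map $-w_0$ preserves $\mathcal A$, permutes the nodes, and induces inversion on conjugacy classes. For $\sigma\in\{1,-w_0\}$, the fixed set $\mathcal A^\sigma$ is a simplex with one vertex for each orbit $\bar a$ of nodes. We put $h_{\bar a}=\sum_{a\in\bar a}h_a$.

## B Jacobi forms: weights of the generators

Let $\mathcal E_4,\mathcal E_6$ be the Eisenstein series. Let $\mathcal J_m$ be the space of $W$-invariant weak Jacobi forms of index $m$ for $\Lambda$. We use three published results.

1. For $G\ne E_8$, the ring $\bigoplus_m\mathcal J_m$ is freely generated over $\mathbb C[\mathcal E_4,\mathcal E_6]$ by forms of weight $-d_a$ and index $h_a$, as in table 3-1 [12].
2. For $E_8$, as for the other groups, $\mathcal J_m$ is a free $\mathbb C[\mathcal E_4,\mathcal E_6]$-module of rank $\dim R_m$ [13].
3. For $E_8$ there are Sakai's forms $A_1,\dots,A_5$ of weight 4 and $B_2,B_3,B_4,B_6$ of weight 6, whose subscripts are their indices. There is also a form $Q$ of weight 12 and index 5, such that $\mathcal E_4Q-21\mathcal E_6^2A_5$ is a polynomial in $\mathcal E_6$ and the $A_i,B_j$ of index below 5. Every weak Jacobi form, multiplied by a power of the discriminant, is a polynomial in $\mathcal E_4,\mathcal E_6$, the $A_i$, the $B_j$ and $Q$ [14].

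Let $\tau_0=i$ or $e(1/3)$. Setting $\tau=\tau_0$ maps $\mathcal J_m$ to $R_m$. If $\gamma$ acts by $\mu\mapsto\zeta\mu$ and fixes $u$, then it multiplies $\tilde u$ by

$$e\!\left(\frac{(\zeta^2-1)\langle\mu,\mu\rangle}{2(\tau_0-\bar\tau_0)}\right).$$

This cancels the exponential factor in the modular transformation law. A form of weight $-d$ therefore gives an eigenvector with eigenvalue $\zeta^d$.

The map $\mathcal J_m\to R_m$ is onto. By the rank count, it suffices to show that a homogeneous basis of $\mathcal J_m$ stays linearly independent at $\tau_0$. Let $\mathcal E$ be the Eisenstein series that vanishes at $\tau_0$, and $\mathcal E'$ the other one. The weight of $\mathcal E'$ is the order of the stabiliser of $\tau_0$ in $SL(2,\mathbb Z)$.

Suppose there were a linear relation at $\tau_0$. Splitting it into eigenspaces of the stabiliser, we may assume that its terms have weights congruent modulo the weight of $\mathcal E'$. Multiplying them by powers of $\mathcal E'/\mathcal E'(\tau_0)$ gives a Jacobi form that vanishes identically at $\tau_0$. This form is divisible by $\mathcal E$, while its non-zero coefficients in the basis are not. That is a contradiction.

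For $G\neq E_8$, equation (3.1) now follows from the first result. For $E_8$ there are two cases.

- At $\tau_0=i$ we have $\mathcal E_4\ne0$. So $Q$ is redundant, and the $A_i,B_j$ generate $R$. Their exponents are $d\equiv0$ and $d\equiv2$ modulo 4, respectively.
- At $\tau_0=e(1/3)$ we have $\mathcal E_4=0$ and $\mathcal E_6\ne0$. So $A_5$ is redundant, and $A_1,\dots,A_4$, the $B_j$ and $Q$ generate $R$. The $A_i$ have $d\equiv2$ modulo 6, and the others have $d\equiv0$.

In each case there are nine generators, of levels $h_a$, and their exponents agree with the last row of table 3-1.

## References

[1] E. Witten, Constraints on supersymmetry breaking, Nucl. Phys. B202 (1982) 253.

[2] E. Witten, Toroidal compactification without vector structure, JHEP 02 (1998) 006.

[3] A. Keurentjes, *New vacua for Yang-Mills theory on a 3-torus*, thesis, Leiden, 2000.

[4] V. G. Kac and A. V. Smilga, Vacuum structure in supersymmetric Yang–Mills theories with any gauge group, hep-th/9902029.

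[5] A. Borel, R. Friedman and J. W. Morgan, Almost commuting elements in compact Lie groups, math/9907007.

[6] L. C. Jeffrey, Chern–Simons–Witten invariants of lens spaces and torus bundles, and the semiclassical approximation, Commun. Math. Phys. 147 (1992) 563.

[7] J. E. Andersen and S. F. Jørgensen, On the Witten–Reshetikhin–Turaev invariants of torus bundles, arXiv:1206.2552.

[8] T. R. Ramadas, I. M. Singer and J. Weitsman, Some comments on Chern–Simons gauge theory, Commun. Math. Phys. 126 (1989) 409; D. S. Freed, Classical Chern–Simons theory 1, Adv. Math. 113 (1995) 237.

[9] E. Looijenga, Root systems and elliptic curves, Invent. Math. 38 (1976) 17; J. Bernstein and O. Schwarzman, Chevalley's theorem for complex crystallographic Coxeter groups, Funct. Anal. Appl. 12 (1978) 308.

[10] R. Friedman and J. W. Morgan, Holomorphic principal bundles over elliptic curves, math/9811130.

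[11] J. de Boer et al., Triples, fluxes, and strings, hep-th/0103170.

[12] K. Wirthmüller, Root systems and Jacobi forms, Compositio Math. 82 (1992) 293, Theorem 3.6; see also H. Wang, arXiv:2007.16033.

[13] H. Wang, Weyl invariant $E_8$ Jacobi forms, Commun. Number Theory Phys. 15 (2021), Theorem 4.1.

[14] K. Sun and H. Wang, Weyl invariant $E_8$ Jacobi forms and $E$-strings, Commun. Number Theory Phys. 17 (2023), Theorem 1.1; restated in K. Sakai, arXiv:2201.06895, §2.2.
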